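\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\vis}{visible}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Visible Perimeter of a Dense Stack of Disks:\\ Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nivasch, Pach, and Tardos proved that $n$ opaque unit disks with a dense set of centers can always be stacked so that boundary arcs of total length $\Omega(n^{2/3})$ remain visible, and that for a sufficiently small square grid no stacking order achieves more than $O(n^{2/3})$. We give short, self-contained proofs of both statements, with explicit constants. Each rests on a single union bound. For the first, we sort the centers by their distance from a random point. For the second, we project them onto a random line and apply the pigeonhole principle. The same authors' $O(n^{3/4})$ bound for small dense sets follows in a few lines.
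\end{abstract}

\section{Introduction}

When the sites on a map are marked by opaque disks of equal size, nearby disks hide parts of one another, and the legibility of the map depends on the order in which they are drawn. One measure of legibility, studied by Cabello, Haverkort, van Kreveld, and Speckmann~\cite{CaH10}, is the amount of boundary that stays in view.

Let $P$ be a set of $n$ points in the plane, and write $\D(P)$ for the family of disks of radius $1$ around them. We regard a \emph{stacking order} $f$ as an enumeration $p_1,\ldots,p_n$ of $P$, from front to back. A boundary point of the $i$th disk is \emph{visible} if it belongs to none of the first $i-1$ disks. The visible points form arcs, whose total length is the \emph{visible perimeter} $\vis(\D(P),f)$. The same enumeration serves for each scaled copy $\eps P$. For $n\ge2$, the \emph{spread} of $P$ is its diameter divided by its minimum distance, and $P$ is \emph{$C$-dense} if its spread is at most $Cn^{1/2}$.

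Cabello \emph{et al.}\ asked whether
$$v(n)=\inf_{|P|=n}\max_f\,\vis(\D(P),f)$$
grows linearly. Nivasch, Pach, and Tardos~\cite{NiPT14} showed that it does not, and that among dense sets the worst case has order exactly $n^{2/3}$. This is their main result, and the purpose of this note is to prove it more simply. We begin with a weaker upper bound of theirs, which is valid for all dense sets.

\begin{thm}[{\cite[Theorem 2]{NiPT14}}]\label{thm_dense}
If $P$ is a $C$-dense set of $n$ points, then every stacking order $f$ satisfies
$$\lim_{\eps\to0}\vis(\D(\eps P),f)\le(2C+3)\pi\, n^{3/4}.$$
\end{thm}

The next two statements make up the main result. Here and above, we supply constants that were left unspecified in the original statements.

\begin{thm}[{\cite[Theorem 4 and Remark B]{NiPT14}}]\label{thm_lower}
A set $P$ of $n\ge2$ points with spread $\Delta$ has a stacking order $f$ such that
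$$\vis(\D(P),f)\ge\frac{n}{7\Delta^{2/3}}.$$
If $P$ is $C$-dense, the right-hand side is at least $n^{2/3}/(7C^{2/3})$.
\end{thm}

\begin{thm}[{cf.~\cite[Theorem 5]{NiPT14}}]\label{thm_grid}
Let $P$ be the $n^{1/2}\times n^{1/2}$ integer grid or, more generally, any $n$-element subset of $\mathbb Z^2$ of diameter at most $(2n)^{1/2}$. Then every stacking order $f$ satisfies
$$\lim_{\eps\to0}\vis(\D(\eps P),f)\le15\pi\, n^{2/3}.$$
\end{thm}

Theorem~\ref{thm_grid} applies to any $n$ points of the $\lceil n^{1/2}\rceil\times\lceil n^{1/2}\rceil$ grid. Since there are only finitely many orders, it gives $v(n)\le15\pi n^{2/3}$ for all $n$.

The proof of the grid bound in~\cite{NiPT14} follows the growth of the convex hull of $p_1,\ldots,p_i$. It divides the external angles into three classes, expresses the perimeter of the hull by Cauchy's formula, and charges the angles of the hardest class to pairs consisting of a lattice vector and a dyadic scale. We keep two of its ideas: angles of order $n^{-1/3}$ may be discarded, and the troublesome directions are governed by short lattice vectors. The perimeter estimates, the case distinction, and the charging scheme are all replaced by one pigeonhole argument. The union bound that completes it is a standard device of metric Diophantine approximation; see, \emph{e.g.}, \cite[Section 2]{Ma24} for a similar estimate.

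For the lower bound, the idea of working outwards from a random center is also taken from~\cite{NiPT14}, and random circular caps were used earlier by Valtr~\cite{Va92} to find convex polygons in dense sets. The construction in~\cite{NiPT14} cuts the plane into annular sectors, shows that many of them are occupied, colors them, and picks representatives from one color class. We show that it is enough to sort all the points by distance.

Section~2 contains two elementary lemmas and the proof of Theorem~\ref{thm_dense}. Theorems~\ref{thm_lower} and~\ref{thm_grid} are proved in Sections~3 and~4, which are independent of each other. We close with some remarks in Section~5. None of the proofs uses a result from the literature.

\section{Records and an Upper Bound for Dense Sets}

Fix a stacking order $f=(p_1,\ldots,p_n)$. By a \emph{direction} we mean a point $u$ of the unit circle, and we call $\ip pu$ the \emph{height} of $p$ in direction $u$. Let
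$$U_i=\{u:\ \ip{p_i-p_j}{u}\ge0\text{ for all }j<i\}$$
be the set of directions in which $p_i$ is at least as high as all its predecessors, and let $\tau_i$ be the length of $U_i$. These sets do not change when $P$ is scaled.

The numbers $\tau_i$ are the external angles of~\cite{NiPT14}, and our first lemma combines Lemmas~1 and~7 of that paper. With the above definition, it reduces to expanding a square.

\begin{lem}\label{lem_limit}
We have
$$\vis(\D(P),f)\ \ge\ \lim_{\eps\to0}\vis(\D(\eps P),f)\ =\ \sum_{i=1}^n\tau_i.$$
\end{lem}

\begin{proof}
The boundary point $\eps p_i+u$ of the $i$th disk of $\D(\eps P)$ is visible if and only if $|u+\eps(p_i-p_j)|>1$ for all $j<i$, that is,
$$\ip{p_i-p_j}{u}>-\frac\eps2\,|p_i-p_j|^2\qquad\text{for all }j<i.$$
As $\eps$ decreases to $0$, the sets of directions defined by this condition shrink, and their intersection is $U_i$. Hence their lengths decrease to $\tau_i$. Now sum over~$i$.
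\end{proof}

For $0<\delta\le\pi/2$, call $p_i$ a \emph{$\delta$-record in direction $u$} if each vector $p_i-p_j$ with $j<i$ makes an angle of at most $\pi/2-\delta$ with $u$. Equivalently,
\begin{equation}\label{eq_record}
\ip{p_i-p_j}{u}\ge|p_i-p_j|\sin\delta\qquad\text{for all }j<i.
\end{equation}

\begin{lem}\label{lem_record}
{\rm(a)} If $p_i$ is a $\delta$-record in some direction, then $\tau_i\ge2\delta$.

{\rm(b)} If $N$ is the number of $\delta$-records in a uniformly random direction, then
$$\sum_{i=1}^n\tau_i\le\pi n\sin\delta+2\pi E[N].$$
\end{lem}

\begin{proof}
The set $U_1$ is the whole circle. For $i>1$, the set $U_i$ is the intersection of the closed half-circles centered at the directions of the vectors $p_i-p_j$, $j<i$, so it is an arc or has at most two points. By definition, $p_i$ is a $\delta$-record in direction $u$ exactly when $U_i$ contains the arc of length $2\delta$ with midpoint $u$. This gives~(a). It also shows that the directions in which $p_i$ is a $\delta$-record form a set of length at least $\tau_i-2\delta$. Summing over $i$, we get $2\pi E[N]\ge\sum_i\tau_i-2\delta n$, and (b) follows because $2\delta\le\pi\sin\delta$.
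\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_dense}]
Scale $P$ to have minimum distance $1$, and choose $\delta$ with $\sin\delta=n^{-1/4}$. In any direction, the heights of the points lie in an interval of length $Cn^{1/2}$, and by~(\ref{eq_record}) the heights of two $\delta$-records differ by at least $n^{-1/4}$. Thus $N\le1+Cn^{3/4}$. Lemma~\ref{lem_record}(b) gives $\sum_i\tau_i\le(2C+3)\pi n^{3/4}$, and Lemma~\ref{lem_limit} finishes the proof.
\end{proof}

\section{A Good Stacking Order: Sorting by Distance}

In this section we prove that a set with spread $\Delta$ can be stacked with visible perimeter at least $n/(7\Delta^{2/3})$. We sort the points around a random center, and show that each point is likely to be a $\delta$-record in the direction facing away from that center.

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Put $\delta=1/(7\Delta^{2/3})$. By Lemma~\ref{lem_limit}, it suffices to find an order with $\sum_i\tau_i\ge\delta n$. This condition is unaffected by scaling, so let $P$ have minimum distance $1$ and diameter $\Delta$. Choose $z$ uniformly at random in a disk of radius $\Delta$ containing $P$; almost surely $z\notin P$. List the points of $P$ by increasing distance from $z$, breaking ties arbitrarily. Call $p\in P$ \emph{bad} if it is not a $\delta$-record in the direction of $p-z$.

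Fix $p$. If $p$ is bad, then for some predecessor $q$ of $p$ the angle $\varphi=\measuredangle zpq$ exceeds $\pi/2-\delta$. Since $|q-z|\le|p-z|\le2\Delta$, the law of cosines gives
$$0<|p-q|\le2|p-z|\cos\varphi\le4\Delta\delta.$$
Writing $r=4\Delta\delta$, we have therefore found a point $q\in P\setminus\{p\}$ with
\begin{equation}\label{eq_bad}
|p-q|\le r\qquad\text{and}\qquad\pi/2-\delta<\measuredangle zpq<\pi/2.
\end{equation}

The first condition does not involve $z$, and it holds for at most $8r^2$ points $q$. Indeed, if $r<1$, there are none. If $r\ge1$, the open disks of radius $1/2$ around these points and around $p$ are disjoint and lie in a disk of radius $r+1/2$, so there are at most $(2r+1)^2-1\le8r^2$ such points.

For a fixed $q$, the second condition in~(\ref{eq_bad}) confines $z$ to two circular sectors with apex $p$, angle $\delta$, and radius $2\Delta$. Their total area is $4\delta\Delta^2$, so this condition holds with probability at most $4\delta/\pi$. Hence
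$$\Pr[p\text{ is bad}]\le8r^2\cdot\frac{4\delta}{\pi}=\frac{512\,\Delta^2\delta^3}{\pi}=\frac{512}{343\pi}<\frac12.$$
For some choice of $z$, then, at least $n/2$ points are not bad. By Lemma~\ref{lem_record}(a), each of them contributes at least $2\delta$ to $\sum_i\tau_i$.
\end{proof}

\section{The Grid Has Few Records}

We now prove the bound $15\pi n^{2/3}$ for the grid. If some direction has many records, then two of them have nearly the same height. Their difference must be a short vector almost perpendicular to that direction. There are few short integer vectors, so such directions are rare.

\begin{proof}[Proof of Theorem~\ref{thm_grid}]
Choose $\delta$ with $\sin\delta=n^{-1/3}$, and let $N$ be the number of $\delta$-records in a uniformly random direction $u$. Fix an integer $k\ge1$, and put $t=(2n)^{1/2}/k$.

Suppose that $N>k$. All heights lie in an interval of length $(2n)^{1/2}$, so there are two $\delta$-records $p_i$ and $p_j$, with $j<i$, whose heights differ by at most $t$. By~(\ref{eq_record}), the nonzero integer vector $w=p_i-p_j$ satisfies $n^{-1/3}|w|\le\ip wu\le t$. In particular,
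$$|w|\le tn^{1/3}\qquad\text{and}\qquad0\le\ip wu\le t.$$
For a fixed $w\ne0$, the second condition holds with probability
$$\frac1\pi\arcsin\Bigl(\min\Bigl\{1,\frac t{|w|}\Bigr\}\Bigr)\le\frac{t}{2|w|}.$$
For each integer $m\ge1$, exactly $8m$ integer vectors $(a,b)$ have $\max\{|a|,|b|\}=m$, and each of them has length at least $m$. Therefore
\begin{equation}\label{eq_tail}
\Pr[N>k]\le\sum_{1\le m\le tn^{1/3}}8m\cdot\frac{t}{2m}\le4t^2n^{1/3}=\frac{8n^{4/3}}{k^2}.
\end{equation}

With $L=3n^{2/3}$, the last expression is less than $L^2/k^2$. Summing over $k$, we obtain
$$E[N]=\sum_{k\ge0}\Pr[N>k]\le1+\int_0^\infty\min\Bigl\{1,\frac{L^2}{x^2}\Bigr\}\,dx=1+2L.$$
Lemmas~\ref{lem_limit} and~\ref{lem_record}(b) now give
\[
\lim_{\eps\to0}\vis(\D(\eps P),f)\le\pi n^{2/3}+2\pi\bigl(1+6n^{2/3}\bigr)\le15\pi\,n^{2/3}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

\noindent{\bf A.} The lattice was used in Section~4 only to count short difference vectors. Let $P$ be $C$-dense with minimum distance $1$, and suppose that for every $r\ge1$ the difference set $P-P$ contains at most $Kr^2$ nonzero vectors of length at most $r$. The $m$th shortest of them has length at least $(m/K)^{1/2}$, so the sum of $1/|w|$ over those of length at most $r$ is at most $2Kr$. Taking $t=Cn^{1/2}/k$, we get $\Pr[N>k]\le KC^2n^{4/3}/k^2$ in place of~(\ref{eq_tail}). Thus Theorem~\ref{thm_grid} holds for all such sets, with a constant depending on $C$ and $K$. Density alone is not enough, since the exponent $3/4$ in Theorem~\ref{thm_dense} is attained by an example in~\cite[Theorem 3]{NiPT14}.

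\medskip

\noindent{\bf B.} Har-Peled and Lidick\'y~\cite{HaL13} proved that the square grid with $n$ points has $\Theta(n^{2/3})$ convex layers. Their upper bound also follows from Section~4. Stack the layers starting with the innermost one. Then $U_i$ contains every direction in which $p_i$ is a highest point of its layer, so each layer contributes at least $2\pi$ to $\sum_i\tau_i$. Hence there are at most $\frac{15}{2}n^{2/3}$ layers.

\medskip

\noindent{\bf C.} For arbitrary sets of centers, the bounds given in~\cite{NiPT14} are $v(n)=\Omega(n^{1/2})$ and $v(n)=O(n^{2/3})$. Our arguments do not narrow this gap.

\end{document}
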